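# Polarization of a forward $J/\psi$ produced with a very backward jet: the $S$-wave vertices at order $\alpha_s^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** The BFKL vertex for a forward $J/\psi$ is known at next-to-leading order in the $S$-wave octet channels of NRQCD, but only summed over the meson spin. We determine the $S$-wave vertices separately for longitudinal and transverse mesons, at order $\alpha_s^3$ and with the exact mass dependence. In the target frame the longitudinal $^3S_1^{[8]}$ vertex is a short rational function, which is finite and receives no loop correction at this order. This gives the $S$-wave contributions to the dilepton polar distribution in $J/\psi$ plus jet production at next-to-leading logarithmic accuracy. We also obtain compact forms for all spin-triplet $S$-wave real-emission amplitudes, and the first logarithmic power correction to the longitudinal yield.

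## 1 Introduction

When two hard objects are separated by a large rapidity interval, QCD produces logarithms of the energy that are resummed by the BFKL equation [1]. The standard test of this resummation is Mueller–Navelet dijet production [2], which has been studied at next-to-leading logarithmic (NLL) accuracy [3]. Boussarie, Ducloué, Szymanowski and Wallon [4] proposed replacing the forward jet by a $J/\psi$. They derived the lowest-order spin-summed vertex in the $^3S_1^{[1]}$ and $^3S_1^{[8]}$ channels of NRQCD [5] and in the color evaporation model. They left the next-to-leading order (NLO) vertex open.

NLL predictions were first obtained in the fragmentation approximation [6]. Nefedov then computed the one-loop amplitudes with the exact mass [7]. Fucilla, Lansberg, Nefedov, Szymanowski and Wallon completed the NLO vertices for the $^1S_0^{[1,8]}$ and $^3S_1^{[8]}$ states [8]. These vertices are summed over spin.

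Polarization is a more discriminating test of the production mechanism than the yield. It is known at NLO in collinear factorization [9], and at lowest order in $k_t$-factorization and in the color glass condensate [10]. Tree-level corrections in $k_t$-factorization were included in ref. [11], with a cut against double counting and for unpolarized observables. Polarized fragmentation functions are well studied [12–14], but they describe only the leading power in the transverse momentum. To our knowledge, no polarized NLO vertex with the exact mass is available.

Here we derive it. Beneke and Rothstein [12] found that the longitudinal $^3S_1^{[8]}$ fragmentation function comes from real emission alone. We show that the same holds for the full BFKL vertex at any transverse momentum, provided the spin is quantized along the direction of the backward hadron. The main results are eqs. (2.25), (2.27), (2.29) and (2.31). We assume NLL BFKL and NRQCD factorization as in ref. [8], and we work at leading order in the heavy-quark velocity in each channel.

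## 2 Determination of the polarized $J/\psi$ vertex

We consider the collision of hadrons with momenta $p_1$ and $p_2$, with $s=2p_1\cdot p_2$. For a meson of polarization $\lambda=L,T$,

$$
\frac{d\sigma_\lambda}{dy_V\,d|\mathbf p|\,d\phi_V\,dy_J\,d|\mathbf p_J|\,d\phi_J}
=\sum_{i,i'}\int dx\,dx'f_i(x)f_{i'}(x')\int d^2\mathbf k\,d^2\mathbf k'\;V_{\lambda,i}(\mathbf k,x)\,G(\mathbf k,\mathbf k')\,V_{J,i'}(\mathbf k',x').
\tag{2.1}
$$

Here $G$ is the BFKL Green's function, $V_J$ is the jet vertex, and $T$ includes both transverse states. Bold symbols are Euclidean transverse vectors.

A gluon or light quark of momentum $k_1=xp_1$ absorbs a Reggeized gluon $R$ of momentum $k_R=\beta p_2+k_\perp$. It produces a $c\bar c$ pair of momentum $P=2q$ and mass $M=2m$, and possibly an unobserved parton of momentum $-k_2$. The pair carries a fraction $\alpha_V$ of $p_1$ and transverse momentum $\mathbf p\neq0$. We set

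$$
z=\frac{\alpha_V}{x},\quad \bar z=1-z,\quad \mathbf l=\mathbf k-\mathbf p,\quad \boldsymbol\Delta=\mathbf p-z\mathbf k,\quad \tau=\mathbf k^2+M^2,\quad n=\frac{p_2}{p_2\cdot P}.
\tag{2.2}
$$

The spin axis is that of the target frame defined by the backward hadron:

$$
e_L=P/M-Mn,\qquad e_T\cdot n=e_T\cdot P=0 .
\tag{2.3}
$$

With spin-summed production matrix elements, the NRQCD projection is

$$
v\bar u\to c\,\hat e\,(\hat P+M),\qquad c=t^d\sqrt{\frac{\langle\mathcal O_8\rangle}{96m}}\quad\text{or}\quad c=\sqrt{\frac{\langle\mathcal O_1\rangle}{432m}} .
\tag{2.4}
$$

Let $\mathcal A$ be the amplitude with Reggeon polarization $p_2$. For an incoming gluon and $N_c=3$, the vertex is [4]

$$
V=\frac{|\mathbf p|\sum|\mathcal A|^2}{64\sqrt2\,\pi s^2x\,\mathbf k^2}\times
\begin{cases}\delta(x-\alpha_V)\,\delta^2(\mathbf l)&\text{without an extra parton},\\[2pt]
\theta(x-\alpha_V)/[16\pi^3(x-\alpha_V)]&\text{with one.}\end{cases}
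\tag{2.5}
$$

An incoming quark has an additional factor $8/3$ from the color average.

We define a reduced amplitude $\mathcal M$ by dropping the couplings and the square roots in eq. (2.4), using $n$ as the Reggeon polarization, and evaluating the heavy-quark line as $\langle\Gamma\rangle=\mathrm{Tr}[\hat e(\hat q+m)\Gamma]/(4m)$. The octet real-emission vertex is then

$$
V_i=\frac{\mathcal N_8}{\mathbf k^2}\,\frac{\alpha_sz^2M^4}{4\pi^2\bar z}\,\frac{\sum|\mathcal M|^2}{w_i},\qquad
\mathcal N_{1,8}=\frac{\pi\alpha_s^2|\mathbf p|\langle\mathcal O_{1,8}\rangle}{8\sqrt2\,m^3},
\tag{2.6}
$$

with $w_g=48$ and $w_q=18$. For the singlet, $\mathcal N_8$ is replaced by $\frac29\mathcal N_1$.

### 2.1 Born approximation

We use the gauge $n\cdot A=0$. The induced vertices of the high-energy effective action [15] contain $n\cdot A$ and vanish, so $R$ acts as a gluon of polarization $n$. We also apply the Lorentz transformation that preserves $n$ and sets $P_\perp=0$. The transverse parts of the polarization vectors are denoted $\boldsymbol\epsilon_i$ and $\mathbf e$. We write $\epsilon_i(K)$ for the vector with transverse part $\boldsymbol\epsilon_i$ that is orthogonal to $n$ and $K$.

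Two color-ordered currents $u,w$ with total momentum $K=k_u+k_w$ combine into [16]

$$
\begin{gathered}
J_{uw}=-\frac1{K^2}\Big(\mathcal S-K\frac{n\cdot\mathcal S}{n\cdot K}\Big),\qquad
\mathcal S=2B+(k_u\cdot u)\,w-(k_w\cdot w)\,u,\\
B=(u\cdot k_w)\,w-(w\cdot k_u)\,u+\tfrac12(u\cdot w)(k_u-k_w).
\end{gathered}
\tag{2.7}
$$

If $K=P$, the two currents can also attach separately to the heavy-quark line. The Dirac trace then equals $e\cdot B$, and the propagator denominator is $-k_u\cdot k_w$. Adding the $s$-channel gluon gives

$$
X(u,w)=\frac{e\cdot B}{k_u\cdot k_w}-\frac{\tilde e\cdot\mathcal S}{M^2},\qquad \tilde e_T=e_T,\quad \tilde e_L=-Mn .
\tag{2.8}
$$

We dropped the term $P/M$ of $e_L$ in the second contribution because the total source of the $s$-channel gluon is conserved.

At Born level $B=(\epsilon_1\cdot k_R)n-\epsilon_1$. Since $\epsilon_1\cdot P=\epsilon_1\cdot k_R$, we have $e_L\cdot B=0$ in any dimension. For a transverse pair, $X(\epsilon_1,n)=-2\,\mathbf e\cdot\boldsymbol\epsilon_1\,\mathbf k^2/(M^2\tau)$, and the color factor is $\frac i2f^{1Rd}$. Hence

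$$
V_L^{\rm Born}=0,\qquad V_T^{\rm Born}=\mathcal N_8\frac{\mathbf k^2}{\tau^2}\,\delta(1-z)\,\delta^2(\mathbf l).
\tag{2.9}
$$

This agrees with eqs. (2.9), (2.11) and (2.14) of ref. [8]. It is half the expression in the arXiv version of ref. [4], whose octet projector has 48 in place of 96.

### 2.2 Gluon-induced amplitudes

Take all bosons incoming, and let $x_i=n\cdot k_i$. In the frame $P_\perp=0$, gluons 1 and 2 have transverse momenta $\mathbf a$ and $\mathbf b$, with

$$
x_1=\frac1z,\quad x_2=-\frac{\bar z}z,\quad \delta=x_1-x_2,\quad
\mathbf a=-\frac{\mathbf p}z,\quad \mathbf b=\frac{\boldsymbol\Delta}z,\quad \mathbf r=x_2\mathbf a-x_1\mathbf b=\frac{\mathbf l}z .
\tag{2.10}
$$

Thus $x_1+x_2=1$, $\mathbf a+\mathbf b+\mathbf k=0$ and $s_{12}=(k_1+k_2)^2=\mathbf r^2/(x_1x_2)$. The quark denominators are $-D_i/2$, where $D_i=2k_i\cdot(P-k_i)$:

$$
D_1=\frac{\mathbf a^2+x_1^2M^2}{x_1}=\frac{d_1}z,\qquad
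D_2=\frac{\mathbf b^2+x_2^2M^2}{x_2}=-\frac{d_2}{z\bar z},\qquad
D_R=\tau-s_{12}=\frac{d_R}{\bar z},
\tag{2.11}
$$

$$
d_1=\mathbf p^2+M^2,\qquad d_2=\boldsymbol\Delta^2+\bar z^2M^2,\qquad d_R=\mathbf l^2+\bar z\tau .
\tag{2.12}
$$

They satisfy $D_1+D_2+D_R=2\tau$.

The coefficient of the color ordering $(u,v,w)$ is

$$
\mathsf A(u,v,w)=X(J_{uv},w)+X(u,J_{vw})+\langle\hat uS_F\hat vS_F\hat w\rangle ,
\tag{2.13}
$$

where $S_F$ is the heavy-quark propagator without its factor $i$. The four-gluon vertex is proportional to $n$ and drops out, because $\tilde e\cdot n=0$. Charge conjugation gives $\mathsf A(u,v,w)=\mathsf A(w,v,u)$. Three amplitudes remain, which we label by the middle boson:

$$
4A_R=\mathsf A(1,R,2),\qquad 4A_2=\mathsf A(1,2,R),\qquad 4A_1=\mathsf A(2,1,R).
$$

**Diagrams with gluon self-couplings.** Define $E=\boldsymbol\epsilon_1\cdot\boldsymbol\epsilon_2$, $\tilde E=\boldsymbol\epsilon_1\wedge\boldsymbol\epsilon_2$ and

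$$
Z(\mathbf v)=\frac{(\mathbf e\cdot\boldsymbol\epsilon_2)(\boldsymbol\epsilon_1\cdot\mathbf v)}{x_1}+\frac{(\mathbf e\cdot\boldsymbol\epsilon_1)(\boldsymbol\epsilon_2\cdot\mathbf v)}{x_2}-E\,\mathbf e\cdot\mathbf v,\qquad
\boldsymbol\rho=\frac{(\mathbf k^2-s_{12})\,\mathbf r}{s_{12}D_R}.
\tag{2.14}
$$

Equation (2.7) gives

$$
\begin{gathered}
J_{1R}=\frac{2x_1\,\epsilon_1(P-k_2)}{M^2-D_2},\qquad
J_{2R}=-J_{R2}=\frac{2x_2\,\epsilon_2(P-k_1)}{M^2-D_1},\\
(k_1+k_2)\cdot J_{12}=-\delta E,\qquad e_T\cdot J_{12}=\frac{2Z(\mathbf r)}{s_{12}} .
\end{gathered}
\tag{2.15}
$$

When these are inserted in eq. (2.8), the poles at $D_{1,2}=M^2$ cancel and we find

$$
\begin{array}{l|cc}
 & M\,X_L & M^2X_T\\ \hline
X(J_{1R},\epsilon_2) & -4x_1x_2E/D_2 & 4x_1Z(\mathbf b)/D_2\\
X(\epsilon_1,J_{R2})=-X(\epsilon_1,J_{2R}) & -4x_1x_2E/D_1 & 4x_2Z(\mathbf a)/D_1\\
X(J_{12},n) & 2\delta E/D_R & 4Z(\boldsymbol\rho)
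\end{array}
\tag{2.16}
$$

**Diagrams with three quark vertices.** We eliminate the dependent spinor components [17]. With $p^+=n\cdot p$ and $p^2=p^+p^--\mathbf p^2$ for a generic momentum $p$, the Dirac operator becomes

$$
p^-+A^--H\frac1{p^+}H,\qquad H=\boldsymbol\sigma\cdot(\mathbf p+\mathbf A)+m\sigma_3 .
$$

The propagator is $p^+/(p^2-m^2)$. The Reggeon vertex is $2$, and the two-gluon contact vertex is $-(\boldsymbol\sigma\cdot\boldsymbol\epsilon)(\boldsymbol\sigma\cdot\boldsymbol\epsilon')/p^+$. The vertex of a gluon of momentum $K$ is

$$
\boldsymbol\epsilon\cdot\big(2\mathbf K/K^+-\vec w-\vec w'\big)-i\vec\sigma\cdot\big[\boldsymbol\epsilon\times(\vec w-\vec w')\big],
\tag{2.17}
$$

where $\vec w=(\mathbf p,m)/p^+$ and $\vec w'$ refer to the quark line before and after the vertex.

At the two ends of the line, $\vec w=\mp M\hat z$. A $2\times2$ transition matrix $\mathcal T$ is projected as $\mathrm{tr}[\Pi\mathcal T]/(4M)$, with $\Pi_L=1$ and $\Pi_T=i\vec\sigma\cdot(\mathbf e\times\hat z)$. These projectors reproduce $\langle\hat J\rangle=e\cdot J$, and the remaining matrix $\sigma_3$ describes the spin singlet. The two orderings we need are

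$$
\begin{aligned}
\mathcal T(1,R,2)&=\frac{2\delta^2\,U_1U_2(\mathbf b)}{D_1D_2},\\
\mathcal T(1,2,R)&=\frac2{D_R}\Big[\frac{\delta\,U_1U_2(\mathbf b+2x_2\mathbf k)}{D_1}-\frac2\delta(\boldsymbol\sigma\cdot\boldsymbol\epsilon_1)(\boldsymbol\sigma\cdot\boldsymbol\epsilon_2)\Big],
\end{aligned}
\tag{2.18}
$$

where

$$
\begin{aligned}
U_1&=\frac2\delta\Big[-\frac{x_2}{x_1}\boldsymbol\epsilon_1\cdot\mathbf a-i\vec\sigma\cdot\boldsymbol\epsilon_1\times(\mathbf a-x_1M\hat z)\Big],\\
U_2(\mathbf c)&=\frac2\delta\Big[\frac{x_1}{x_2}\boldsymbol\epsilon_2\cdot\mathbf c-i\vec\sigma\cdot\boldsymbol\epsilon_2\times(\mathbf c+x_2M\hat z)\Big].
\end{aligned}
\tag{2.19}
$$

**Longitudinal pair.** The required trace is

$$
\tfrac18\delta^2\,\mathrm{tr}[U_1U_2(\mathbf c)]=-E\,(\mathbf a\cdot\mathbf c-x_1x_2M^2)-\tilde E\,\mathbf a\wedge\mathbf c .
$$

For $\mathbf c=\mathbf b+2x_2\mathbf k$ we have $\mathbf a\wedge\mathbf c=\delta\,\mathbf a\wedge\mathbf b$ and

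$$
2\mathbf a\cdot\mathbf c-2x_1x_2M^2+D_1=\delta\,(2\mathbf a\cdot\mathbf b+\delta D_1+2x_1x_2M^2).
$$

We add the terms of eq. (2.16) and use

$$
\mathbf a\cdot\mathbf b+x_1x_2(M^2-D_R)=\delta\,\mathbf k\cdot\mathbf r,\qquad \mathbf a\wedge\mathbf b=\mathbf k\wedge\mathbf r .
$$

With $F=\delta E\,\mathbf k\cdot\mathbf r+\tilde E\,\mathbf k\wedge\mathbf r$, the result is

$$
A_R^L=-\frac{F+2x_1x_2E\,\mathbf k^2}{MD_1D_2},\qquad
A_2^L=-\frac F{MD_1D_R},\qquad
A_1^L=-\frac F{MD_2D_R}.
\tag{2.20}
$$

The last amplitude follows from the second by exchanging the gluons.

**Transverse pair.** Let $\boldsymbol\epsilon_\pm$ be circular vectors with $\boldsymbol\epsilon_+\cdot\boldsymbol\epsilon_-=1$. Up to complex conjugation, three configurations $h$ of $(\boldsymbol\epsilon_1,\boldsymbol\epsilon_2,\mathbf e)$ contribute. For each of them,

$$
Z(\mathbf v)=Z_h\,\boldsymbol\epsilon_+\cdot\mathbf v,\qquad
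\tfrac18\delta^2\,\mathrm{tr}[\Pi_TU_1U_2(\mathbf c)]=MZ_h\,\boldsymbol\epsilon_+\cdot\mathbf y_h(\mathbf c),
$$

with

$$
\begin{array}{c|ccc}
h&Z_h&\mathbf y_h(\mathbf c)&\eta_h\\ \hline
(+,+,-)&1/(x_1x_2)&-x_2^2\mathbf a-x_1^2\mathbf c&x_1^2\\
(+,-,+)&x_2/x_1&\delta\,\mathbf a&0\\
(-,+,+)&x_1/x_2&-\delta\,\mathbf c&\delta
\end{array}
\tag{2.21}
$$

The last column is defined by $\mathbf y_h(\mathbf b)=\delta\,\mathbf a+\eta_h\mathbf k$. One also has $\mathbf y_h(\mathbf b+2x_2\mathbf k)=\delta(\mathbf a+\eta_h\mathbf k)$, and the contact term does not contribute. Therefore $A_i^T=Z_h\,\boldsymbol\epsilon_+\cdot\mathbf v_i$, where

$$
\begin{aligned}
\mathbf v_R&=\frac1{M^2}\Big(\frac{x_1\mathbf b}{D_2}+\frac{x_2\mathbf a}{D_1}\Big)+\frac{\delta\,\mathbf a+\eta_h\mathbf k}{D_1D_2},\\
\mathbf v_2&=\frac1{M^2}\Big(\boldsymbol\rho-\frac{x_2\mathbf a}{D_1}\Big)+\frac{\mathbf a+\eta_h\mathbf k}{D_1D_R},\\
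\mathbf v_1&=-\frac1{M^2}\Big(\boldsymbol\rho+\frac{x_1\mathbf b}{D_2}\Big)+\frac{\mathbf b+(\eta_h-\delta)\mathbf k}{D_2D_R}.
\end{aligned}
\tag{2.22}
$$

Each amplitude in eqs. (2.20) and (2.22) vanishes at $\mathbf k=0$, as gauge invariance requires.

### 2.3 Color-singlet NRQCD contribution

For the singlet, $\mathcal M=2d^{12R}\sum_iA_i$, so the color sum is $\frac{160}3|\sum_iA_i|^2$. Incoming light quarks do not contribute at this order. The transverse amplitudes add up to

$$
\sum_i\mathbf v_i=\frac{2\mathbf u_h}{D_1D_2D_R},\qquad \mathbf u_h=(\tau\eta_h-x_1D_1)\,\mathbf k+2(\mathbf k\cdot\mathbf r)\,\mathbf a .
\tag{2.23}
$$

For the longitudinal amplitudes, the sum over gluon polarizations of $|EU+\tilde EW|^2$ is $2|U+iW|^2$ for real $U,W$. We therefore introduce

$$
f=(2-z)\,\mathbf k\cdot\mathbf l+iz\,\mathbf k\wedge\mathbf l,\qquad f_0=f-2\bar z\mathbf k^2,\qquad f_s=\tau f-\mathbf k^2d_R .
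\tag{2.24}
$$

Equation (2.6) then gives

$$
\boxed{\;
V_L^{[1]}=\frac{\mathcal N_1}{\mathbf k^2}\frac{40\alpha_s}{81\pi^2}\frac{z^2\bar z^3M^2|f_s|^2}{(d_1d_2d_R)^2},\qquad
V_T^{[1]}=\frac{\mathcal N_1}{\mathbf k^2}\frac{20\alpha_s}{81\pi^2}\frac{z^6\bar z^3M^4\sum_hZ_h^2\mathbf u_h^2}{(d_1d_2d_R)^2}.\;}
\tag{2.25}
$$

The sum can be compared with the unpolarized vertex of ref. [4]. Agreement requires the curly bracket in their final expression for $\mathcal D^{(1)}$, taken at $x=1$, to equal

$$
-\tfrac18\bar z^2\Big(M^2z^4\sum_hZ_h^2\mathbf u_h^2+2|f_s|^2\Big).
$$

At $\mathbf p=0$, both expressions reduce to $-\frac14M^2\mathbf k^2[z^2(1+\bar z^2)\mathbf k^4+\bar z^4M^2\tau]$. For $z=\frac12$, $m=1$ and $\mathbf k=(2,0)$, both give $-172$ at $\mathbf p=(2,2)$ and $-176$ at $\mathbf p=(0,2)$.

### 2.4 Color-octet NRQCD contribution

**Incoming gluon.** Now $\mathcal M=4\sum_iC_iA_i$, with $C_R=\mathrm{tr}(t^dt^1t^Rt^2)+\mathrm{tr}(t^dt^2t^Rt^1)$ and similarly for $C_{1,2}$. Summed over colors, $C_iC_j^*=9\delta_{ij}-\frac43$. Hence

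$$
V^{\rm real}_g=\frac{\mathcal N_8}{\mathbf k^2}\frac{3\alpha_sz^2M^4}{4\pi^2\bar z}\sum_{\rm pol}\Big[\sum_i|A_i|^2-\frac4{27}\Big|\sum_iA_i\Big|^2\Big].
\tag{2.26}
$$

Inserting eq. (2.20), we obtain

$$
\boxed{\;
V^{[8]}_{L,g}=\frac{\mathcal N_8}{\mathbf k^2}\frac{3\alpha_s\bar zM^2}{2\pi^2}
\left[\frac{z^2|f_0|^2}{d_1^2d_2^2}+\frac{|f|^2}{d_R^2}\Big(\frac1{d_1^2}+\frac{\bar z^2}{d_2^2}\Big)-\frac{16}{27}\frac{z^2\bar z^2|f_s|^2}{d_1^2d_2^2d_R^2}\right].\;}
\tag{2.27}
$$

**Incoming light quark or antiquark.** The light-quark current $\mathcal J$ conserves helicity, and $|n\cdot\mathcal J|^2=4\bar z/z^2$. There are two kinds of diagram.

In the first, the gluon emitted by the light quark meets the Reggeon. This gives $\frac12[t^R,t^d]\,X(J,n)$, where $J$ is the current (2.7) with source $\mathcal S=\mathcal J$.

In the second, the Reggeon scatters the light quark before or after the emission of a gluon of momentum $P$. Because $\hat n\hat n=0$, the intermediate quark acts as an on-shell spinor. The scattering supplies a factor $-2\bar z/\tilde d_2$ before the emission and $2\bar z/\tilde d_1$ after it, where

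$$
\tilde d_1=\mathbf p^2+\bar zM^2,\qquad \tilde d_2=\boldsymbol\Delta^2+\bar zM^2 .
$$

For a circular transverse polarization, the emission vertex (2.17) with $m=0$ is $\zeta\,(n\cdot\mathcal J)\,\mathbf e\cdot\mathbf v$. Here $\zeta=-1/x_1$ or $1/x_2$ according to the relative helicity, and $\mathbf v=\mathbf r,-\mathbf b,\mathbf a$ in the three cases respectively. Altogether $\mathcal M=(n\cdot\mathcal J)(t^dt^RQ_2-t^Rt^dQ_1)$, with

$$
Q_i^L=\frac{\bar z}M\Big(\frac1{d_R}-\frac1{\tilde d_i}\Big),\qquad
Q_1^T=\frac{\zeta\,\mathbf e}{M^2}\cdot\Big(\boldsymbol\rho+\frac{\bar z\mathbf a}{\tilde d_1}\Big),\qquad
Q_2^T=\frac{\zeta\,\mathbf e}{M^2}\cdot\Big(\boldsymbol\rho-\frac{\bar z\mathbf b}{\tilde d_2}\Big).
\tag{2.28}
$$

These also vanish at $\mathbf k=0$. The color sum is $6(|Q_1|^2+|Q_2|^2)-\frac23|Q_1-Q_2|^2$, so

$$
\boxed{\;
V^{[8]}_{L,q}=\frac{\mathcal N_8}{\mathbf k^2}\frac{2\alpha_s\bar z^2M^2}{3\pi^2}
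\left[\Big(\frac1{d_R}-\frac1{\tilde d_1}\Big)^2+\Big(\frac1{d_R}-\frac1{\tilde d_2}\Big)^2-\frac19\Big(\frac1{\tilde d_1}-\frac1{\tilde d_2}\Big)^2\right].\;}
\tag{2.29}
$$

**Finiteness.** Writing the transverse vectors as complex numbers, we have

$$
f=k^*l+\bar zkl^*=d_R-\bar zM^2-\Delta p^*,\qquad f_0=-k^*\Delta-\bar zkp^* .
$$

The inequalities $|f|\le2|\mathbf k||\mathbf l|$ and $d_R^2\ge4\bar z\tau\mathbf l^2$ give $|f|^2/d_R^2\le\mathbf k^2/(\bar z\tau)$. The Cauchy–Schwarz inequality gives $|f_0|^2\le\mathbf k^2d_1d_2/M^2$. Thus

$$
0\le V^{[8]}_{L,g}\le\frac{3\alpha_s\mathcal N_8}{2\pi^2}\left[\frac{z^2\bar z}{d_1d_2}+\frac{M^2}\tau\Big(\frac1{d_1^2}+\frac{\bar z^2}{d_2^2}\Big)\right].
\tag{2.30}
$$

Multiply this by $|(\mathbf k^2)^{\gamma-1}|$ with $0<\mathrm{Re}\,\gamma<1$. The integral over $\mathbf k$ converges at the origin and at infinity. It also stays bounded as $z\to1$, because $\int d^2\mathbf k\,\bar z^2/d_2^2=\pi/(z^2M^2)$ and the first term contributes $O(\bar z\ln\bar z)$.

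The quark vertex is integrable as well. Its three denominators are at least $\bar zM^2$, and they coincide at $\mathbf k=0$. Finally, $|\sum_iA_i|^2\le3\sum_i|A_i|^2$ implies $V^{[1]}_L/\mathcal N_1\le\frac49V^{[8]}_{L,g}/\mathcal N_8$.

The longitudinal vertices therefore have no soft, collinear or rapidity divergence. In $D$ dimensions, eq. (2.20) holds with $\tilde E\,\mathbf k\wedge\mathbf r$ read as $(\boldsymbol\epsilon_1\cdot\mathbf k)(\boldsymbol\epsilon_2\cdot\mathbf r)-(\boldsymbol\epsilon_1\cdot\mathbf r)(\boldsymbol\epsilon_2\cdot\mathbf k)$. The same bounds hold up to constants, so the limit $D\to4$ can be taken under the integral.

**Completeness at NLO.** An NLO vertex has three ingredients besides real emission, and none of them contributes to $V_L$:

- The virtual term, including the ultraviolet counterterms and the Coulomb singularity, is an interference with the longitudinal Born amplitude. That amplitude vanishes in $D$ dimensions.
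- The collinear counterterm is a convolution in $x$ with $V_L^{\rm Born}$. The axis (2.3) does not depend on $x$, so this term is zero.
- The BFKL counterterm and the dependence on the energy scale $s_0$ are convolutions of $V_L^{\rm Born}$ with a kernel, and are also zero.

Equations (2.27) and (2.29) are thus the complete longitudinal $^3S_1^{[8]}$ vertex at order $\alpha_s^3$, in any of these subtraction schemes. The transverse vertex follows from the spin sum:

$$
\boxed{\;V^{[8]}_{T,i}=\frac{\langle\mathcal O_8\rangle}{M^3}\Big(V_i^{(0)}+\frac{\alpha_s}{2\pi}V_i^{(1)}\Big)-V^{[8]}_{L,i}.\;}
\tag{2.31}
$$

Here $V_i^{(0)}$ and $V_i^{(1)}$ are the finite spin-summed $^3S_1^{[8]}$ coefficients of ref. [8], in the normalization checked below eq. (2.9). The NLO terms are given there in eq. (4.7) for gluons and in eqs. (3.12) and (3.13) for quarks. They are the only external one-loop input.

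**Singular limits.** The transverse amplitudes provide further checks. In units of $\mathcal N_8\mathbf p^2/d_1^2$, eqs. (2.22) and (2.28) give

$$
V^{\rm real}\to
\begin{cases}
\dfrac{\alpha_s\,zP_{gi}(z)}{2\pi^2\mathbf l^2}, & \mathbf l\to0,\\[8pt]
\dfrac{3\alpha_s}{\pi^2\bar z\,\mathbf l^2}, & \bar z\to0\quad(i=g),\\[8pt]
\dfrac{3\alpha_s}{\pi^2\bar z}\Big[\dfrac1{\mathbf l^2}+\dfrac{\bar z\,\mathbf l\cdot\mathbf p}{\mathbf l^2d_2}-\dfrac{\bar z^2M^2}{d_2^2}\Big], & |\mathbf l|\propto\bar z\to0\quad(i=g).
\end{cases}
\tag{2.32}
$$

These are the DGLAP kernel, the real BFKL kernel and the octet soft factor. They agree with eqs. (3.2), (3.3) and (4.2) of ref. [8]. We have not compared our spin sum term by term with the long expressions in appendix B of that paper.

## 3 Results

After integration over the lepton azimuth, the decay distribution in the target frame is proportional to $1+\lambda_\theta\cos^2\theta$, with

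$$
\lambda_\theta=\frac{d\sigma_T-2\,d\sigma_L}{d\sigma_T+2\,d\sigma_L}.
\tag{3.1}
$$

This holds at any rapidity and azimuthal separation between the meson and the jet. The $^1S_0^{[8]}$ channel is isotropic, so its longitudinal vertex is one third of the NLO vertex of ref. [8]. Together with eqs. (2.25), (2.27), (2.29) and (2.31), this fixes every $S$-wave term in eq. (3.1) through order $\alpha_s^3$ in the vertex.

To perform the BFKL convolution, we project the vertex on $(\mathbf k^2)^{\gamma-1}\cos j(\phi_k-\phi_V)$, where $j$ is the conformal spin. The ratio of the longitudinal $^3S_1^{[8]}$ projection to the Born one is

$$
R_j(\gamma)=\frac{d_1^2}{\mathcal N_8(\mathbf p^2)^\gamma}\sum_i\int_{\alpha_V}^1\frac{dz}{z^2}\frac{f_i(\alpha_V/z)}{f_g(\alpha_V)}\int d^2\mathbf k\;V^{[8]}_{L,i}\,(\mathbf k^2)^{\gamma-1}\cos j(\phi_k-\phi_V).
\tag{3.2}
$$

It converges absolutely, by section 2.4. Write the leading-logarithmic azimuthal harmonics of this channel as $\mathcal C_j=\int d\gamma\,W_j(\gamma)$, along $\mathrm{Re}\,\gamma=\frac12$. Since $R_j$ is of order $\alpha_s$, the complete NLL longitudinal harmonics and the resulting polarization of the channel are

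$$
\mathcal C^L_j=\int d\gamma\,W_j(\gamma)R_j(\gamma),\qquad
\lambda_\theta^{[8]}=1-4\,\frac{\mathcal C_0^L}{\mathcal C_0}+O(\alpha_s^2).
\tag{3.3}
$$

The second equation is averaged over the jet azimuth and is taken at fixed $\alpha_sY$, with $Y$ the rapidity separation.

This ratio also has a meaning independent of the frame. The normalized spin density matrix of the channel is $\varrho=\mathrm{diag}(\frac12,0,\frac12)+O(\alpha_s)$. To first order, its smallest eigenvalue is $\varrho_{00}=\mathcal C_0^L/\mathcal C_0$, and

$$
\mathrm{tr}\,\varrho^2=\tfrac12-\varrho_{00},\qquad \det\varrho=\tfrac14\varrho_{00}.
$$

These rotational invariants are therefore known at NLO without the off-diagonal elements.

We now consider $\mathbf p^2\gg M^2$. With $\Sigma$ the sum of the light quark and antiquark distributions, define $K_{g,q}$ by writing eq. (3.2) as

$$
R_j=\frac{\alpha_s}{\pi f_g(\alpha_V)}\int_{\alpha_V}^1dz\,z^{-2\gamma}\bar z\Big[3f_g(\alpha_V/z)K_g+\frac{16}{27}\Sigma(\alpha_V/z)K_q\Big].
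\tag{3.4}
$$

At fixed $z<1$, the leading term and the first logarithmic correction come from small $\boldsymbol\Delta$. Use complex notation and units in which $p=1$. Apart from $d_2$ and $\tilde d_2$, we may set $M=0$, since the neglected terms give corrections of order $M^2/\mathbf p^2$ with no logarithm. Then

$$
\begin{gathered}
zf_0=-(\bar z+z\Delta-|\Delta|^2),\qquad f=d_R-\Delta,\qquad f_s=-\mathbf k^2\Delta,\\
z^2d_R=\bar z(2-z)-2\bar z(\Delta+\Delta^*)+(2-z)|\Delta|^2 .
\end{gathered}
$$

The coefficient of $1/d_2^2$ in the bracket of eq. (2.27) becomes

$$
2\bar z^2+\frac{2z\bar z^2}{2-z}(\Delta+\Delta^*)+\Big[z^2-2\bar z+\frac{z^2(z^2-4\bar z-\frac{16}{27})}{(2-z)^2}\Big]|\Delta|^2+\dots
$$

The weight $(\mathbf k^2)^{\gamma-2}\cos j(\phi_k-\phi_V)$ is proportional to

$$
1+(2-\gamma)(\Delta+\Delta^*)+\omega|\Delta|^2+\dots,\qquad \omega=(2-\gamma)^2-j^2/4 .
$$

The omitted second-order terms vanish on angular integration. The integral of $1/d_2^2$ is $\pi/(\bar zM)^2$, while that of $|\Delta|^2/d_2^2$ gives $\pi\ln(\mathbf p^2/M^2)$. In eq. (2.29) the singular part of the bracket is

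$$
\frac{8}{9\tilde d_2^2}-\frac2{\tilde d_2}\Big(\frac1{d_R}-\frac1{9\tilde d_1}\Big),
$$

which is integrated in the same way. We find

$$
K_i=1+\kappa_i\frac{M^2}{\mathbf p^2}\ln\frac{\mathbf p^2}{M^2}+O\Big(\frac{M^2}{\mathbf p^2}\Big),
\tag{3.5}
$$

$$
\begin{aligned}
\kappa_g&=\bar z^2\omega+\frac{2(2-\gamma)z\bar z^2}{2-z}+\frac{z^2}2-\bar z+\frac{z^2(z^2-4\bar z-\frac{16}{27})}{2(2-z)^2},\\
\kappa_q&=\bar z\Big(\omega+\frac14\Big)-\frac{9z^2}{4(2-z)} .
\end{aligned}
\tag{3.6}
$$

The leading gluon term corresponds to the fragmentation function $D_L(z)=\alpha_s^2\langle\mathcal O_8\rangle\bar z/(8m^3z)$, in agreement with refs. [12, 13]. This checks the octet normalization independently. The dependence on the conformal spin $j$ first enters through the power correction.

The singlet vertex (2.25) contributes to the same logarithm. Including it in the longitudinal yield amounts to

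$$
\kappa_g\to\kappa_g+\frac{40}{243}\,\frac{\langle\mathcal O_1\rangle}{\langle\mathcal O_8\rangle}\,\frac{z^2}{(2-z)^2}.
\tag{3.7}
$$

The matrix elements used in ref. [4] give $\langle\mathcal O_1\rangle/\langle\mathcal O_8\rangle$ between about 100 and 600, once their singlet value is multiplied by 3 for the spin sum. At $|\mathbf p|=10$ GeV, the factor multiplying $\kappa_g$ in eq. (3.5) is about $0.2$. This indicates that the longitudinal yield in those kinematics needs the exact mass dependence, and that the fragmentation approximation is not sufficient.

## 4 Conclusions

We have obtained the longitudinal and transverse vertices for a forward $J/\psi$ at order $\alpha_s^3$ in all its $S$-wave NRQCD channels, for any ratio of the transverse momentum to the mass. This extends the lowest-order vertices of ref. [4] and the spin-summed NLO vertices of ref. [8] to the dilepton polar distribution. The longitudinal spin-triplet vertices are finite rational functions that need no subtraction. They can be used with a jet, a second quarkonium or an unintegrated gluon distribution on the backward side.

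This is not yet a complete NRQCD prediction for the measured polarization. The $^3P_J^{[8]}$ channels enter at the same order in the velocity as the other octet states, and their NLO vertex is unknown even after the spin sum. The off-diagonal elements of the density matrix, and hence $\lambda_\theta$ in other frames, also require the helicity-flip parts of the one-loop amplitude, which we have not evaluated. These contributions, and a numerical study for LHC acceptances, are left for future work.
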